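\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{A spectral approach to optimal small ball inequalities\\ for sums and differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For independent, identically distributed random elements $X,Y$ of an abelian group, Li and Madiman bounded $\mP(X\pm Y\in F)$ by a packing number times $\mP(X-Y\in K)$. Under mild hypotheses we identify the optimal constants: they are suprema of eigenvalues of matrices indexed by $K$-separated sets. For convex sets in $\mR^d$, the optimal constant for sums can be exponentially smaller than the packing number. When $F$ is the dilate by $r$ of a smooth, positively curved convex body, both optimal constants equal the volume of $F$ times the maximal density of a $K$-separated set, up to an error $O(r^{d-2+2/(d+1)})$. The packing number can exceed them by a multiple of $r^{d-1}$. The method also covers variables with different distributions, and arbitrary symmetric sets containing the identity in non-abelian groups.
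\end{abstract}

\section{Introduction}

If the sum of two independent copies of a random variable is likely to fall in a small set, then the two copies must often be close to each other. This principle lets one pass from a general distribution to a symmetric one, at the price of a constant factor. The purpose of this paper is to determine that factor.

To describe the problem, let $G$ be an abelian group, let $F\subseteq G$, and let $K\subseteq G$ be a symmetric set containing $0$. Call a set \emph{separated} (or $K$-separated) if no difference of two distinct elements lies in $K$. Write $N(F,K)$ for the supremum of the sizes of separated subsets of $F$. The main results of Li and Madiman \cite[Theorems 3.1 and 3.2]{LM} say that, when $K$ is a neighborhood of $0$, independent and identically distributed (i.i.d.) random variables $X,Y$ satisfy
\begin{align}
\mP(X+Y\in F)&\le N(F,K)\cdot\mP(X-Y\in K),\label{eq:lm+}\\
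\mP(X-Y\in F)&\le (1+N(F\setminus K,K))\cdot\mP(X-Y\in K).\label{eq:lm-}
\end{align}
We describe our improvements of these inequalities, together with the earlier work, under four headings.

\medskip
\noindent{\bf Optimal constants.}
For centered intervals on the line, the best constants were found by Alon and Yuster \cite{AY} for differences, and by Siegmund-Schultze and von Weizs\"acker \cite{SW} and Dong, Li and Li \cite{DLL} for sums. Kova\v{c}ec, Moreira and Martins \cite{KMM} rederived such estimates using copositive matrices. In higher dimensions, the bounds are known to be sharp when a suitable lattice realizes the packing number \cite{AY,LM}. We know of no general bounds better than \eqref{eq:lm+} and \eqref{eq:lm-}. Define
\begin{align*}
\Lambda_+(F,K)&=\sup_{A,B}\ \big\|\big(1_F(a+b)\big)_{a\in A,\,b\in B}\big\|,\\
\Lambda_-(F,K)&=\sup_{A}\ \max_{f\in\mR^A,\ \|f\|_2=1}\ \sum_{a,a'\in A}1_F(a-a')f_af_{a'},
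\end{align*}
where $A,B$ run over finite nonempty separated sets and $\|\cdot\|$ is the $\ell_2$ operator norm. Theorems \ref{thm:sum} and \ref{thm:diff} show that these are the best constants in \eqref{eq:lm+} and \eqref{eq:lm-}. For sums, optimality needs a weak condition on $K$, satisfied by every bounded set in a nonzero normed space. For differences we assume $0\in F$.

\medskip
\noindent{\bf Sphere packing.}
Let $B^d$ be the closed Euclidean unit ball, and let $\rho_d$ be the optimal sphere packing density in $\mR^d$, $d\ge2$. Theorem \ref{thm:dilates} implies that
\begin{equation}\label{eq:balls}
\Lambda_\pm(rB^d,B^d)=\rho_d(2r)^d+O\big(r^{d-2+\frac2{d+1}}\big)\qquad(r\to\infty).
\end{equation}
The leading term is that of the packing number, which was noted in \cite{LM}. The new feature is that no term of surface order $r^{d-1}$ appears. The error is the classical one of Landau and Hlawka \cite{Hla} for counting lattice points, although the supremum here is over all separated sets. In the plane, for example, the optimal constants are $\frac{2\pi}{\sqrt3}r^2+O(r^{2/3})$, whereas the constants in \eqref{eq:lm+} and \eqref{eq:lm-} exceed $\frac{2\pi}{\sqrt3}r^2+cr$ for some $c>0$ and all large $r$.

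\medskip
\noindent{\bf The loss in the packing bound.}
One always has $\sqrt{N}\le\Lambda_+\le N$. We construct convex bodies $F,K\subset\mR^d$ with $N(F,K)>2^{d-1}$ and $\Lambda_+(F,K)\le\sqrt2\cdot3^{d/2}$. There is a loss already for two equal discs: the best constant in
$$
\mP(|X+Y|\le1)\le C\cdot\mP(|X-Y|\le 1)
$$
for i.i.d.\ vectors in the Euclidean plane satisfies $4<C\le2\sqrt6$. In particular it is not an integer, and the value $5$, listed as tight in \cite[Section 6]{LM}, is not optimal.

\medskip
\noindent{\bf Other groups and linear forms.}
In non-abelian groups, \eqref{eq:lm+} and \eqref{eq:lm-} were proved in \cite{LM} when $K$ is a normal subgroup. We prove an optimal inequality for every symmetric $K$ containing the identity, and deduce the packing bounds whenever $K$ is invariant under conjugation. For linear forms $aX+bY$, we replace an arithmetic mean of packing numbers by their geometric mean.

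\medskip
Our reduction to eigenvalues is short, and its ingredients are classical. We pass to finite samples as in Katona's work \cite{Kat} and in \cite{AY,SW,LM}. The induction of \cite{AY,LM} is then replaced by the weight-shifting argument of Motzkin and Straus \cite{MS}, which loses nothing. The resulting $\ell_2$ problem is accessible to Fourier analysis. To prove \eqref{eq:balls}, we combine the smoothing method of lattice point theory with a large sieve inequality whose main term is exactly the optimal packing density.

Section \ref{sec:spec} contains the reduction. Sections \ref{sec:ab}, \ref{sec:nab} and \ref{sec:vec} treat abelian groups, non-abelian groups and vector spaces. Section \ref{sec:tight} compares the optimal constants with packing numbers, and Section \ref{sec:app} gives two applications.

\section{A spectral perspective on distribution-free inequalities}\label{sec:spec}

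Let $E$ be a measurable space with a reflexive, symmetric relation $\sim$ that is measurable as a subset of $E\times E$. A set is \emph{separated} if no two distinct points of it are related. Throughout the paper, $X'$ denotes an independent copy of $X$. We put
$$
\kappa(X)=\mP(X\sim X').
$$
An inequality with an infinite constant is regarded as vacuous, and saying that the best constant is infinite means that no finite constant works.

\begin{prop}\label{prop:quad}
Let $h:E\times E\to[0,\infty)$ be bounded, measurable and symmetric, and suppose that
\begin{equation}\label{eq:convex}
2h(x,y)\le h(x,x)+h(y,y)\qquad\text{whenever }x\sim y.
\end{equation}
Let $\lambda$ be the supremum, over finite nonempty separated sets $S$, of the largest eigenvalue of $(h(x,y))_{x,y\in S}$. Then every $E$-valued random variable $X$ satisfies
$$
\mE h(X,X')\le\lambda\,\kappa(X),
$$
and $\lambda$ is the best constant.
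\end{prop}

\begin{proof}
Suppose that $\lambda<\infty$. Fix $x_1,\dots,x_m\in E$, not necessarily distinct, and consider
$$
q(w)=\sum_{i,j=1}^m w_iw_j\big(h(x_i,x_j)-\lambda1_{\{x_i\sim x_j\}}\big)
$$
on the simplex of probability vectors. Among the maximizers of $q$, choose one, $w$, with the smallest support.

Suppose that the support contains indices $i\ne j$ with $x_i\sim x_j$. The coefficient of $t^2$ in $q(w+t(e_i-e_j))$ is
$$
h(x_i,x_i)+h(x_j,x_j)-2h(x_i,x_j)\ge0,
$$
because the terms containing $\lambda$ cancel. This function of $t\in[-w_i,w_j]$ is therefore convex, and attains its maximum at an endpoint. That gives a maximizer with smaller support, a contradiction.

Hence the points indexed by the support of $w$ are distinct and form a separated set, and
$$
q(w)=\sum_{i,j}w_iw_jh(x_i,x_j)-\lambda\sum_iw_i^2\le0.
$$
In particular $q\le 0$ at the uniform vector. Apply this to $m$ independent copies of $X$ and take expectations. The diagonal terms are each at least $-\lambda$, so
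$$
m(m-1)\big(\mE h(X,X')-\lambda\kappa(X)\big)\le m\lambda.
$$
The inequality follows on letting $m\to\infty$.

For optimality, take a finite separated set $S$. By the Perron--Frobenius theorem, the largest eigenvalue of $(h(x,y))_{x,y\in S}$ has a nonnegative eigenvector. If the distribution of $X$ is proportional to this vector, then $\mE h(X,X')/\kappa(X)$ equals the eigenvalue.
\end{proof}

The kernel $1_F(x+y)$ need not satisfy \eqref{eq:convex}. We get around this by placing the two variables in different spaces, after which the condition holds automatically.

\begin{prop}\label{prop:bil}
Let $(E_1,\sim_1)$ and $(E_2,\sim_2)$ be as above, with associated functionals $\kappa_1,\kappa_2$. Let $k:E_1\times E_2\to[0,\infty)$ be bounded and measurable. Let $\sigma$ be the supremum of $\|(k(a,b))_{a\in A,b\in B}\|$ over finite nonempty separated sets $A\subseteq E_1$ and $B\subseteq E_2$. For independent $X\in E_1$ and $Y\in E_2$, we have
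$$
\mE k(X,Y)\le\sigma\sqrt{\kappa_1(X)\kappa_2(Y)},
$$
and $\sigma$ is the best constant.
\end{prop}

\begin{proof}
Let $E$ be the disjoint union of $E_1$ and $E_2$, with points in different parts unrelated. Put $h(x,y)=h(y,x)=k(x,y)$ for $x\in E_1$ and $y\in E_2$, and put $h=0$ within each part. Then \eqref{eq:convex} holds. The largest eigenvalue of $\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$ is $\|M\|$, so $\lambda=\sigma$. Applying Proposition \ref{prop:quad} to the mixture of the laws of $X$ and $Y$ with weights in the ratio $t:1$, we obtain
$$
2\,\mE k(X,Y)\le\sigma\big(t\kappa_1(X)+t^{-1}\kappa_2(Y)\big).
$$
Now take the infimum over $t>0$. For optimality, let the laws of $X$ and $Y$ be proportional to nonnegative unit vectors $f\in\mR^A$ and $g\in\mR^B$ that maximize $\sum k(a,b)f_ag_b$.
\end{proof}

We will use Schur's test several times: a nonnegative matrix with row sums at most $\alpha$ and column sums at most $\beta$ has norm at most $\sqrt{\alpha\beta}$.

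\section{Optimal inequalities in abelian groups}\label{sec:ab}

From now on, each group carries a $\sigma$-algebra for which the group operations are jointly measurable. Second countable topological groups with their Borel sets are examples. The sets $F$ and $K$ are measurable, and $K$ is symmetric and contains the identity. In this section $G$ is abelian, and $x\sim y$ means $x-y\in K$.

\begin{thm}\label{thm:sum}
For independent $G$-valued random variables $X$ and $Y$, we have
\begin{equation}\label{eq:two}
\mP(X+Y\in F)\le\Lambda_+(F,K)\sqrt{\mP(X-X'\in K)\,\mP(Y-Y'\in K)},
\end{equation}
and the constant is best possible. In particular, i.i.d.\ random variables satisfy
\begin{equation}\label{eq:iid}
\mP(X+Y\in F)\le\Lambda_+(F,K)\cdot\mP(X-Y\in K).
\end{equation}
If $\{2t:t\in G\}$ cannot be covered by finitely many translates of $K$, then the constant in \eqref{eq:iid} is also best possible.
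\end{thm}

\begin{proof}
The first assertion is Proposition \ref{prop:bil} with $k(x,y)=1_F(x+y)$.

For the last assertion, take finite separated sets $A,B$, and put $M=(1_F(a+b))$. Let $f,g$ be nonnegative unit vectors with $\langle f,Mg\rangle=\|M\|$. Choose $t$ with $2t\notin B-A+K$. Then $A+t$ and $B-t$ are disjoint, and their union is separated. Let $X,Y$ be i.i.d., with mass $f_a/Z$ at $a+t$ and mass $g_b/Z$ at $b-t$, where $Z=\sum f_a+\sum g_b$. Since $(a+t)+(b-t)=a+b$, we have
$$
\mP(X+Y\in F)\ge\frac{2\|M\|}{Z^2},\qquad \mP(X-Y\in K)=\frac2{Z^2}.
$$
Thus every admissible constant is at least $\|M\|$.
\end{proof}

The next proposition shows that Theorem \ref{thm:sum} contains \eqref{eq:lm+}. It also gives a second bound, which involves only packing numbers.

\begin{prop}\label{prop:pack}
We have $\sqrt{N(F,K)}\le\Lambda_+(F,K)\le N(F,K)$. Moreover,
\begin{equation}\label{eq:twostep}
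\Lambda_+(F,K)^2\le\sup_S\sum_{s\in S}N\big(F\cap(F+s),K\big),
\end{equation}
where $S$ runs over finite separated sets containing $0$.
\end{prop}

\begin{proof}
The lower bound comes from $A=\{0\}$ and $B\subseteq F$. Translates of separated sets are separated, so each row and column of $M=(1_F(a+b))$ has sum at most $N(F,K)$. Schur's test gives the upper bound. Finally,
$$
(MM^T)_{a,a'}=|B\cap(F-a)\cap(F-a')|\le N\big(F\cap(F+a-a'),K\big).
$$
Taking $S=a-A$ shows that the row of $MM^T$ indexed by $a$ has sum at most the right side of \eqref{eq:twostep}. Since $\|M\|^2=\|MM^T\|$, Schur's test completes the proof.
\end{proof}

We turn to differences. A set $B$ is separated exactly when $-B$ is, so $a+b$ may be replaced by $a-b$ in the definition of $\Lambda_+$. In particular, $\Lambda_-\le\Lambda_+$.

\begin{thm}\label{thm:diff}
Suppose that $0\in F$. For i.i.d.\ $G$-valued random variables $X$ and $Y$, we have
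$$
\mP(X-Y\in F)\le\Lambda_-(F,K)\cdot\mP(X-Y\in K).
$$
The constant is best possible, and it is at most $1+N(F\setminus K,K)$.
\end{thm}

\begin{proof}
The kernel $h(x,y)=\frac12(1_F(x-y)+1_F(y-x))$ is at most $1$ and equals $1$ on the diagonal, so it satisfies \eqref{eq:convex}. Proposition \ref{prop:quad} gives the inequality and its optimality. If $A$ is separated, each row and column of $(1_F(a-a'))_{a,a'\in A}$ has at most $N(F\setminus K,K)$ nonzero entries off the diagonal. This proves the last claim.
\end{proof}

\begin{rmk}
If the covering condition or the assumption $0\in F$ fails, the best constant for i.i.d.\ variables is still determined to within $1$. Indeed, apply Proposition \ref{prop:quad} to the symmetrization of $1_F(x\pm y)1_{G\setminus K}(x-y)$, and let $\lambda$ be the resulting constant. The omitted event has probability at most $\mP(X-Y\in K)$, so the best constant lies in $[\lambda,\lambda+1]$.
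\end{rmk}

\section{Optimal inequalities in non-abelian groups}\label{sec:nab}

Let $G$ now be an arbitrary group with identity $e$. A set is separated if $xy^{-1}\notin K$ for all distinct elements $x,y$ of it, and $N(F,K)$ is defined accordingly. Let $\Lambda_+(F,K)$ be the supremum of $\|(1_F(ab))_{a\in A,b\in B}\|$ over finite sets such that $A$ and $B^{-1}$ are separated. Define $\Lambda_-(F,K)$ as before, using the kernel $1_F(xy^{-1})$.

\begin{thm}\label{thm:nab}
For independent $G$-valued random variables $X$ and $Y$, we have
$$
\mP(XY\in F)\le\Lambda_+(F,K)\sqrt{\mP(X'X^{-1}\in K)\,\mP(Y^{-1}Y'\in K)}.
$$
If $e\in F$ and $X,Y$ are i.i.d., then
$$
\mP(XY^{-1}\in F)\le\Lambda_-(F,K)\cdot\mP(XY^{-1}\in K).
$$
Both constants are best possible, and
$$
\Lambda_+(F,K)\le\sqrt{N(F,K)N(F^{-1},K)},\qquad
\Lambda_-(F,K)\le1+\sqrt{N(F\setminus K,K)N(F^{-1}\setminus K,K)}.
$$
\end{thm}

\begin{proof}
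Let $x\sim_1y$ mean $xy^{-1}\in K$, and let $x\sim_2y$ mean $x^{-1}y\in K$. The first inequality and its optimality follow from Proposition \ref{prop:bil}. The second inequality and its optimality follow from Proposition \ref{prop:quad}, applied to $\sim_1$ and the symmetrization of $1_F(xy^{-1})$.

Right translates of separated sets are separated. In the matrix $(1_F(ab))$, column $b$ therefore has sum $|Ab\cap F|\le N(F,K)$, and row $a$ has sum $|B^{-1}a^{-1}\cap F^{-1}|\le N(F^{-1},K)$. Schur's test gives the bound on $\Lambda_+$. The same argument, with $B=A^{-1}$ and $F\setminus K$ in place of $F$, bounds the off-diagonal part of the matrix defining $\Lambda_-$.
\end{proof}

\begin{coro}
Suppose that $gKg^{-1}=K$ for all $g\in G$. For i.i.d.\ $X,Y$ and any measurable $F$, we have
\begin{align*}
\mP(XY\in F)&\le N(F,K)\cdot\mP(XY^{-1}\in K),\\
\mP(XY^{-1}\in F)&\le(1+N(F\setminus K,K))\cdot\mP(XY^{-1}\in K).
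\end{align*}
\end{coro}

\begin{proof}
The relations $\sim_1$ and $\sim_2$ now coincide, and inversion preserves separated sets. Apply Theorem \ref{thm:nab}, with $F\cup\{e\}$ in place of $F$ for the second inequality.
\end{proof}

The corollary applies, for instance, to balls about the identity in a bi-invariant metric.

\begin{rmk}
The invariance assumption cannot be dropped from the first inequality. Let $F=K=H$ be a group of order $n$ inside the free product $H*\langle g\rangle$, where $g$ has infinite order. Then $N(F,K)=1$. Give weight $\sqrt n$ to $g$ and weight $1$ to each element of $g^{-1}H$, and normalize. The support is separated, and $\mP(XY\in H)/\mP(XY^{-1}\in H)\ge\sqrt n/2$.
\end{rmk}

\section{Optimal inequalities in vector spaces}\label{sec:vec}

\subsection{Linear forms}

Let $V$ be a vector space in which addition and multiplication by each scalar are measurable. For i.i.d.\ variables, the following bound appears in \cite[Theorem 5.1]{LM} with the arithmetic mean of the two packing numbers.

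\begin{thm}\label{thm:lin}
For nonzero scalars $a,b$ and independent $V$-valued $X,Y$, we have
$$
\mP(aX+bY\in F)^2\le N(a^{-1}F,K)\,N(b^{-1}F,K)\cdot\mP(X-X'\in K)\,\mP(Y-Y'\in K).
$$
\end{thm}

\begin{proof}
On a product of separated sets, the matrix $(1_F(ax+by))$ has row sums at most $N(b^{-1}F,K)$ and column sums at most $N(a^{-1}F,K)$. Apply Schur's test and Proposition \ref{prop:bil}.
\end{proof}

On the line, the exact constant has a closed form when $b/a$ is an integer.

\begin{thm}\label{thm:line}
Let $q$ be a positive integer, let $c>0$, and put $n=\lceil2c\rceil$. For independent real random variables $X,Y$, we have
$$
\mP(|X+qY|\le c)^2\le\Big(\sum_{k\in\mZ}(n-q|k|)_+\Big)\,\mP(|X-X'|\le1)\,\mP(|Y-Y'|\le1).
$$
The constant is best possible in the class of independent pairs.
\end{thm}

\begin{proof}
Let $A$ and $B=\{b_1<\dots<b_J\}$ be $[-1,1]$-separated, and let $M=(1_{\{|a+qb|\le c\}})$. The entry $p=(M^TM)_{ij}$ counts the points of $A$ in a closed interval of length $2c-q|b_i-b_j|$, and it vanishes if this number is negative. If $p\ge1$, then separation and $c>0$ give $p-1<2c-q|i-j|$. Hence $p\le(n-q|i-j|)_+$, and $\|M\|^2$ is at most the stated sum.

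Conversely, choose $\tau>1$ with $(n-1)\tau\le2c$. Take $b_j=j\tau$, and let $A$ be a sufficiently large finite part of $\tau\mZ-c$. The entry of $M$ at $(l\tau-c,b_j)$ is $1$ whenever $0\le l+qj\le n-1$, so $(M^TM)_{ij}\ge(n-q|i-j|)_+$. Test $M^TM$ on a constant vector and let $J\to\infty$. The theorem now follows from Proposition \ref{prop:bil}.
\end{proof}

For $q=1$ the sum is $n^2$, in agreement with \cite{DLL}. For $q=2$ and $c=3/2$, we get $\mP(|X+2Y|\le 3/2)\le\sqrt5\,\mP(|X-Y|\le1)$ for i.i.d.\ variables, where \cite{LM} gives the constant $5/2$.

\subsection{Large dilates}

Let $d\ge2$, and let $K\subset\mR^d$ be a bounded symmetric Borel neighborhood of $0$. The maximal density of a separated set is
$$
\delta=\delta(K)=\limsup_{L\to\infty}L^{-d}N([0,L]^d,K)\in(0,\infty).
$$
For $K=B^d$ we have $\delta\vol(B^d)=2^d\rho_d$, so the next theorem contains \eqref{eq:balls}.

\begin{thm}\label{thm:dilates}
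Let $D\subset\mR^d$ be a convex body with $0$ in its interior, whose boundary is $C^\infty$ and has everywhere positive Gaussian curvature. As $r\to\infty$,
$$
\Lambda_\pm(rD,K)=\delta(K)\vol(D)\,r^d+O\big(r^{d-2+\frac2{d+1}}\big),
$$
where the implied constant depends only on $D$ and $K$.
\end{thm}

In the rest of this section, $C$ and $c$ denote positive constants that depend only on $D$ and $K$ and may change from line to line. We write $\hat u(\xi)=\int u(x)e^{-2\pi ix\cdot\xi}\,dx$. For a vector $f$ indexed by a finite set $A\subset\mR^d$, we write $\hat f(\xi)=\sum_{a\in A}f_ae^{-2\pi ia\cdot\xi}$. Curvature enters only through the estimate of Hlawka \cite{Hla} and Herz \cite{Her}, valid for every such $D$:
\begin{equation}\label{eq:herz}
|\widehat{1_D}(\xi)|\le C|\xi|^{-(d+1)/2}.
\end{equation}

We need two lemmas. The first uses an exchange argument of a kind familiar in packing theory.

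\begin{lem}\label{lem:exchange}
Every finite separated set $S$ satisfies $|S|\le\delta\vol(S+K)$.
\end{lem}

\begin{proof}
We may assume that $S\subseteq[0,R]^d$. Let $L>R$, and let $P$ be a separated subset of $[0,L]^d$ of maximum size. For $t\in[0,L-R]^d$, the disjoint union of $P\setminus(S+t+K)$ and $S+t$ is again a separated subset of the cube. Thus $|S|\le|P\cap(S+t+K)|$. Integration over $t$ gives $(L-R)^d|S|\le|P|\vol(S+K)$. Let $L\to\infty$.
\end{proof}

The second lemma is a large sieve inequality. Its proof follows the usual duality with sampling inequalities of Plancherel--P\'olya type. What matters here is that the main term is exactly $\delta$.

\begin{lem}\label{lem:sieve}
Let $A$ be a finite separated set, and let $f\in\mC^A$ be a unit vector. For $T>0$ and $t\ge1$, we have
\begin{align}
\int_{|\xi|\le1}\frac{|\hat f(\xi)|^2}{1+T|\xi|^2}\,d\xi&\le\delta\Big(1+\frac CT\Big),\label{eq:low}\\
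\int_{|\xi|\le t}|\hat f(\xi)|^2\,d\xi&\le Ct^d.\label{eq:high}
\end{align}
\end{lem}

\begin{proof}
Choose $R$ with $K\subseteq RB^d$. For a continuous function $u$, put $u^*(x)=\max_{|y-x|\le R}|u(y)|$. If $S_s=\{a\in A:|u(a)|^2>s\}$, then $(u^*)^2>s$ on $S_s+K$. Applying Lemma \ref{lem:exchange} to $S_s$ and integrating over $s>0$, we get
$$
\sum_{a\in A}|u(a)|^2\le\delta\|u^*\|_2^2.
$$
Now suppose that $u\in L^2$ and that $\hat u$ is supported in $B^d$, so that $u$ is smooth. Fix a Schwartz function $\chi$ with $\hat\chi=1$ on $B^d$. Then $\nabla u=\chi*\nabla u$, and integration along segments gives
$$
u^*\le|u|+R\,(\chi^*)*|\nabla u|.
$$
Since $\chi^*$ is integrable, Young's inequality and Plancherel's theorem yield
\begin{equation}\label{eq:sampling}
\sum_{a\in A}|u(a)|^2\le\delta\big(\|\hat u\|_2+C\|\,|\xi|\hat u\|_2\big)^2
\le\delta\Big(1+\frac {C^2}T\Big)\int(1+T|\xi|^2)|\hat u|^2\,d\xi,
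\end{equation}
where the last step is the Cauchy--Schwarz inequality.

Let $I$ be the left side of \eqref{eq:low}, and take $\hat u=1_{B^d}\hat f/(1+T|\xi|^2)$. The integral in \eqref{eq:sampling} is then equal to $I$. Also $I=\sum_a\overline{f_a}\,u(a)$, so $I^2\le\sum_a|u(a)|^2$. This proves \eqref{eq:low}.

Apply \eqref{eq:low} with $T=1$ to the vectors $(f_ae^{-2\pi ia\cdot\zeta})_a$, $\zeta\in\mR^d$. It shows that the integral of $|\hat f|^2$ over any unit ball is at most $C$. Covering $tB^d$ by $Ct^d$ unit balls gives \eqref{eq:high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dilates}]
Let $r\ge2$, and put
$$
\theta=d-2+\frac2{d+1},\qquad \eta=r^{-\frac{d-1}{d+1}},\qquad\gamma=\min\Big\{2,\frac{d+1}2\Big\}.
$$
These choices give
\begin{equation}\label{eq:exponents}
\eta r^{d-1}=(r/\eta)^{(d-1)/2}=r^\theta,\qquad d-\gamma\le\theta.
\end{equation}
Fix a smooth probability density $\phi$ supported in $D\cap(-D)$. Let $\phi_\eta(x)=\eta^{-d}\phi(x/\eta)$ and $\psi_s=1_{sD}*\phi_\eta$. Then $\hat\psi_s(\xi)=s^d\,\widehat{1_D}(s\xi)\hat\phi(\eta\xi)$, and the convexity of $D$ gives
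$$
\psi_{r-\eta}\le1_{rD}\le\psi_{r+\eta}.
$$

\smallskip
\noindent{\it Step 1: a uniform estimate.} We claim that, for $s=r\pm\eta$ and every unit vector $f$ on a finite separated set,
\begin{equation}\label{eq:key}
\int|\hat\psi_s|\,|\hat f|^2\le\delta\vol(D)r^d+Cr^\theta.
\end{equation}
First note that
\begin{equation}\label{eq:envelope}
|\widehat{1_D}(\xi)|\le\frac{\vol(D)}{1+c\min\{|\xi|^2,|\xi|^\gamma\}}\qquad(\xi\in\mR^d).
\end{equation}
Near $0$, this follows by Taylor expansion of $|\widehat{1_D}|^2$, because the uniform distribution on $D$ has nonsingular covariance. For large $|\xi|$, it follows from \eqref{eq:herz}. On the remaining compact annulus, it holds because $|\widehat{1_D}|$ is continuous and strictly less than $\vol(D)$.

For $|\xi|\le1$ and $s\ge1$, we have $\min\{|s\xi|^2,|s\xi|^\gamma\}\ge s^\gamma|\xi|^2$. Since $|\hat\phi|\le1$, we can combine \eqref{eq:envelope} with \eqref{eq:low}, taking $T=cs^\gamma$, to get
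$$
\int_{|\xi|\le1}|\hat\psi_s|\,|\hat f|^2\le\delta\vol(D)s^d+Cs^{d-\gamma}.
$$
For $|\xi|>1$, we split into dyadic shells and use \eqref{eq:herz}, \eqref{eq:high} and the rapid decay of $\hat\phi$:
$$
\int_{|\xi|>1}|\hat\psi_s|\,|\hat f|^2\le Cs^{(d-1)/2}\sum_{j\ge0}2^{j(d-1)/2}\min\{1,(2^j\eta)^{-d}\}\le C(s/\eta)^{(d-1)/2}.
$$
As $|s^d-r^d|\le C\eta r^{d-1}$, the claim follows from \eqref{eq:exponents}.

\smallskip
\noindent{\it Step 2: the upper bound.} Let $f,g$ be nonnegative unit vectors on finite separated sets $A,B$. By Fourier inversion,
$$
\sum_{a,b}1_{rD}(a-b)f_ag_b\le\sum_{a,b}\psi_{r+\eta}(a-b)f_ag_b\le\int|\hat\psi_{r+\eta}|\,|\hat f|\,|\hat g|.
$$
The Cauchy--Schwarz inequality and \eqref{eq:key} give
$$
\Lambda_-(rD,K)\le\Lambda_+(rD,K)\le\delta\vol(D)r^d+Cr^\theta.
$$

\smallskip
\noindent{\it Step 3: the lower bound.} Keep $r$ fixed. Along a sequence $L\to\infty$, choose separated sets $P_L\subseteq[0,L]^d$ with $|P_L|/L^d\to\delta$. Let $f_L$ be the vector on $P_L$ with all entries $|P_L|^{-1/2}$. We first show that, for every $\epsilon>0$,
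\begin{equation}\label{eq:atom}
\liminf_{L}\int_{|\xi|\le\epsilon}|\hat f_L|^2\ge\delta.
\end{equation}
Take a Schwartz probability density $\omega$ whose Fourier transform is supported in $\epsilon B^d$, and put $v_L=|P_L|^{-1/2}\sum_{a\in P_L}\omega(\cdot-a)$. Since $|\hat\omega|\le 1$, the integral in \eqref{eq:atom} is at least $\|v_L\|_2^2$. The integral of $v_L$ over $[-\sqrt L,L+\sqrt L]^d$ is $(1-o(1))|P_L|^{1/2}$. By the Cauchy--Schwarz inequality, $\|v_L\|_2^2\ge(1-o(1))|P_L|/L^d$, which proves \eqref{eq:atom}.

Write $\psi=\psi_{r-\eta}$ and $W=\operatorname{Re}\hat\psi+|\hat\psi|$. The function $W$ is continuous and nonnegative, so \eqref{eq:atom} implies
$$
\liminf_L\int W|\hat f_L|^2\ge\delta W(0)=2\delta\vol(D)(r-\eta)^d.
$$
On the other hand,
$$
\Lambda_-(rD,K)\ge\frac1{|P_L|}\sum_{a,a'\in P_L}\psi(a-a')=\int W|\hat f_L|^2-\int|\hat\psi|\,|\hat f_L|^2.
$$
Bounding the last integral by \eqref{eq:key} and letting $L\to\infty$, we conclude that
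\[
\Lambda_-(rD,K)\ge\delta\vol(D)\big(2(r-\eta)^d-r^d\big)-Cr^\theta\ge\delta\vol(D)r^d-Cr^\theta.\qedhere
\]
\end{proof}

\section{Discussion of tightness}\label{sec:tight}

All the sets in this section satisfy the optimality hypotheses of Section \ref{sec:ab}. Any gap between $\Lambda_\pm$ and the corresponding packing number is therefore exactly the loss in \eqref{eq:lm+} or \eqref{eq:lm-}. We exhibit such a gap in three regimes.

We begin with large dilates. Lemma \ref{lem:exchange} gives $N(rD,K)\le\delta\vol(D)r^d+O(r^{d-1})$. In contrast with Theorem \ref{thm:dilates}, the surface term here cannot be removed in general.

\begin{prop}\label{prop:surface}
Suppose that either $d=2$ and $K=B^2$, or $d\ge2$ and $K=[-1,1]^d$. There is $c>0$ such that, for all large $r$ and $F=rB^d$,
$$
N(F,K)\ge\Lambda_+(F,K)+cr^{d-1},\qquad 1+N(F\setminus K,K)\ge\Lambda_-(F,K)+cr^{d-1}.
$$
\end{prop}

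\begin{proof}
We have $N(F\setminus K,K)\ge N(F,K)-N(K,K)$. By Theorem \ref{thm:dilates}, it is therefore enough to show that $N(F,K)\ge\delta\vol(F)+cr^{d-1}$. We may use points in the interior of $F$ whose mutual distances, in the norm with unit ball $K$, are at least $1$. A slight dilation makes such a set separated.

For the cube, $\delta=1$. The open vertical chord of $F$ above $z\in\mR^{d-1}$, $|z|<r$, has length $\ell(z)=2\sqrt{r^2-|z|^2}$ and holds $\lceil\ell(z)\rceil$ points at unit spacing. Fill the chords above a translate of $\mZ^{d-1}$, and average over translates. This gives
$$
N(F,K)\ge\vol(F)+r^{d-1}\int_{B^{d-1}}\big(\lceil\ell(rw)\rceil-\ell(rw)\big)\,dw.
$$
If $w$ is uniform on $B^{d-1}$, then $2\sqrt{1-|w|^2}$ has a density. By the Riemann--Lebesgue lemma, $\ell(rw)$ becomes equidistributed modulo $1$ as $r\to\infty$. Hence the integral tends to $\frac12\vol(B^{d-1})$.

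For the disc, $\delta=2/\sqrt3$ by Thue's theorem. By averaging, some translate of the unit triangular lattice with horizontal rows has at least $\delta\pi r^2$ points in the open disc. Start with these points, and let $h=\sqrt3/2$ be the distance between rows. At least $cr$ rows meet the upper semicircle at a point $(x,y)$ with $0\le x\le r/200$. For each such row, delete the ten points in $[x,x+10)\times\{y-h\}$. Insert instead eleven points with abscissae $x+1+0.8k$, $0\le k\le10$, and with heights alternating between $y-2h+1$ and $y-2h+1.6$.

For large $r$, the slope of the circle over $[0,r/200+10]$ is less than $1/100$ in absolute value. Hence the intervals $[x,x+10]$ are disjoint. The new points lie in the open disc, because $2h-1.6>0.1$. Their mutual distances are at least $1$, because $0.8^2+0.6^2=1$. Every remaining old point with abscissa in $[x,x+10)$ has height at most $y-2h$, and every other old point is at horizontal distance at least $1$ from these eleven points. So all distances are at least $1$, and we have gained $cr$ points.
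\end{proof}

Next we consider high dimensions. We use the theorem of Gerencs\'er and Harangi \cite{GH} that $\mR^d$ contains $2^{d-1}+1$ points, any three of which form an acute triangle.

\begin{prop}\label{prop:exp}
For every $d\ge2$, there are a convex body $F$ and a symmetric convex body $K$ in $\mR^d$ such that
$$
N(F,K)>2^{d-1},\qquad\Lambda_+(F,K)\le\sqrt2\cdot3^{d/2}.
$$
\end{prop}

\begin{proof}
Let $V$ be an acute set of $2^{d-1}+1$ points. For distinct $v,w\in V$, we have $\langle u-v,w-v\rangle>0$ for all $u\in V\setminus\{v\}$. So for large $t$, the closed ball with center $v+t(w-v)$ and radius $t|w-v|$ contains $V$. Let $F$ be the intersection of these balls over all ordered pairs $(v,w)$. It is a strictly convex body containing $V$. Put $K=(1-\epsilon)(F-F)$, with $\epsilon>0$ small.

The body $F$ lies between the hyperplanes through $v$ and $w$ orthogonal to $w-v$. Hence $w-v\notin K$, so $V$ is separated and $N(F,K)>2^{d-1}$.

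If $s$ is on the boundary of $F-F$, then $F\cap(F+s)$ is a single point, by strict convexity. By compactness, the diameter of $F\cap(F+s)$ tends to $0$ as $\epsilon\to0$, uniformly over $s\in(F-F)\setminus K$. So for small $\epsilon$, we have $N(F\cap(F+s),K)\le1$ for these $s$. For $s\notin F-F$ the intersection is empty. Comparing volumes of disjoint translates of $K/2$ gives
$$
N(F,K)\le N(F-F,K)\le\Big(1+\frac2{1-\epsilon}\Big)^d<3^d+1
$$
for small $\epsilon$. Now \eqref{eq:twostep} yields $\Lambda_+(F,K)^2\le N(F,K)+N(F-F,K)\le2\cdot3^d$.
\end{proof}

Finally we consider small discs in the plane. The following packing numbers come from Bateman and Erd\H{o}s \cite{BE} and are tabulated in \cite[Section 6]{LM}:
\begin{align}
N(rB^2,B^2)&=5&&\text{for }\tfrac12\csc\tfrac\pi5<r\le1,\label{eq:five}\\
1+N(rB^2\setminus B^2,B^2)&=8&&\text{for }\tfrac12\csc\tfrac\pi7<r\le\tfrac12\csc\tfrac\pi8.\label{eq:eight}
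\end{align}
In both ranges, the optimal constant lies strictly between two consecutive integers.

\begin{thm}\label{thm:plane}
For $r$ in the range of \eqref{eq:five}, we have
$$
4<\Lambda_+(rB^2,B^2)\le2\sqrt6<5.
$$
For $r$ in the range of \eqref{eq:eight}, we have
$$
7<\Lambda_-(rB^2,B^2)\le1+4\sqrt3<8.
$$
\end{thm}

\begin{proof}
{\it Upper bounds.} We use an orientation argument of Hayes \cite{Hay}. Consider a finite graph with degrees at most $\Delta$ in which every subgraph on $v$ vertices has at most $kv$ edges, where $k$ is a positive integer and $\Delta\ge2k$. By Hall's theorem, the edges can be oriented so that all outdegrees are at most $k$. Put $t=\sqrt{(\Delta-k)/k}\ge1$, and sum the inequality $2f_xf_y\le tf_x^2+t^{-1}f_y^2$ over the oriented edges $x\to y$. This shows that the largest adjacency eigenvalue is at most
\begin{equation}\label{eq:hayes}
tk+t^{-1}(\Delta-k)=2\sqrt{k(\Delta-k)}.
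\end{equation}

For sums, take finite separated sets $A,B$. Form the bipartite graph on their disjoint union in which $a$ and $b$ are adjacent when $|a-b|\le r$. Its largest eigenvalue is the norm of $(1_{rB^2}(a-b))$, and its degrees are at most $5$. Keeping the graph fixed, perturb the vertices into general position. Since $r\le1$, we can do this so that, for some $\ell>1$, all edges are shorter than $\ell$ while all distances within $A$ or within $B$ exceed $\ell$. If two edges $ab$ and $a'b'$ crossed, the triangle inequality would give
$$
2\ell<|a-a'|+|b-b'|\le|a-b|+|a'-b'|<2\ell.
$$
So the graph is planar and bipartite, and \eqref{eq:hayes} applies with $(k,\Delta)=(2,5)$.

For differences, join distinct points of a finite separated set when their distance is at most $r$. The degrees are at most $7$. Since $r<\sqrt2$, we can perturb into general position while keeping all distances above $1$ and all edge lengths below $\sqrt2$. Two crossing edges would be the diagonals of a convex quadrilateral with sides longer than $1$. One of its angles is at least $\pi/2$, which forces a diagonal longer than $\sqrt2$. So the graph is planar, and \eqref{eq:hayes} applies with $(k,\Delta)=(3,7)$. The diagonal of the matrix defining $\Lambda_-$ adds $1$.

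\smallskip
{\it Lower bounds.} Let $m=5$ for sums and $m=7$ for differences. Identify $\mR^2$ with $\mC$, put $v_j=re^{2\pi ij/m}$, and consider all points $pv_j+qv_{j+1}$ with integers $p,q\ge0$. Call $p+q$ the level of such a point. The points of level $l\ge1$ lie on a regular $m$-gon of circumradius $lr$, with spacing $2r\sin(\pi/m)>1$ along its sides. The angles of this polygon are obtuse, and nonadjacent sides are at least a side length apart, so each level is separated. Points of levels $l\ne l'$ are at distance at least
$$
|l-l'|\,r\cos\frac\pi m>\frac{|l-l'|}2\cot\frac\pi m.
$$
For $m=5$ we have $\cot(\pi/5)>1$, so the even levels form a separated set $A$ and the odd levels form a separated set $B$. For $m=7$ we have $\cot(\pi/7)>2$, so the whole configuration is separated.

Join each point $x=pv_j+qv_{j+1}$ to $x+v_j$ and $x+v_{j+1}$. For $m=7$, also join consecutive points on each level. All edges have length at most $r$, and for $m=5$ they run between $A$ and $B$. The origin has degree $m$, and every other vertex has degree $m-1$. Thus, for finitely supported $f$ with $f(0)=1$,
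$$
2\sum_{\text{edges }xy}f(x)f(y)=(m-1)\|f\|_2^2+1-\sum_{\text{edges }xy}(f(x)-f(y))^2.
$$
Take $f=(1-\log(1+l)/\log n)_+$ on level $l$. There are $O(l+1)$ edges between levels $l$ and $l+1$, so the last sum is $O(1/\log n)$. For large $n$ it is less than $1$. The finite subgraph on the support of $f$ then has an eigenvalue greater than $m-1$, which proves both lower bounds.
\end{proof}

\begin{rmk}
We have not determined the exact values in Theorem \ref{thm:plane}. Nor do we claim that the exponent in Theorem \ref{thm:dilates} is optimal.
\end{rmk}

\section{Applications}\label{sec:app}

\subsection{Concentration functions}

In an abelian group $G$, put $Q(X,F)=\sup_{x\in G}\mP(X\in x+F)$ and $\widetilde X=X-X'$. The next result sharpens the second inequality of \cite[Theorem 7.1]{LM} and extends it to summands with different distributions.

\begin{coro}
Let $X_1,\dots,X_n$ be independent $G$-valued random variables, $n\geq 2$, with independent symmetrizations $\widetilde X_i$. For every $I\subseteq\{1,\dots,n\}$, we have
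$$
Q(X_1+\dots+X_n,F)^2\le\Lambda_+(F,K)^2\ \mP\Big(\sum_{i\in I}\widetilde X_i\in K\Big)\,\mP\Big(\sum_{i\notin I}\widetilde X_i\in K\Big).
$$
If the $X_i$ are i.i.d., then
$$
Q(X_1+\dots+X_n,F)\le\Lambda_+(F,K)\cdot\mP\big(\widetilde X_1+\dots+\widetilde X_{\lfloor n/2\rfloor}\in K\big).
$$
\end{coro}

\begin{proof}
Translating $A$ shows that $\Lambda_+(x+F,K)=\Lambda_+(F,K)$. The first inequality follows by applying \eqref{eq:two} to the two partial sums. For the second, drop one summand if $n$ is odd, which cannot decrease $Q$, and split the remaining summands equally.
\end{proof}

\subsection{A moment inequality}

Proposition \ref{prop:bil} is not restricted to indicator kernels. We illustrate this with Hilbert's inequality, which states that the matrix $(1/(i+j+1))_{i,j\ge0}$ has norm $\pi$ on $\ell_2$ \cite[Chapter IX]{HLP}.

\begin{coro}
For i.i.d.\ random variables $X,Y$ with values in $[1/2,\infty)$, we have
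$$
\mE\,\frac1{X+Y}\le\pi\cdot\mP(|X-Y|\le1),
$$
and the constant $\pi$ is best possible.
\end{coro}

\begin{proof}
A $[-1,1]$-separated set $a_0<a_1<\cdots$ in $[1/2,\infty)$ satisfies $a_i\ge i+1/2$. Hence each matrix $(1/(a_i+b_j))$ is dominated entrywise by a section of the Hilbert matrix, and Proposition \ref{prop:bil} gives the inequality.

For sharpness, support the common law on $\{1/2+(1+\epsilon)i:0\le i<n\}$, with weights proportional to the Perron vector of the $n\times n$ section. Let $\epsilon\to0$ and then $n\to\infty$.
\end{proof}

Integrating \eqref{eq:lm+} over the level sets of $1/x$ on $[1,\infty)$, with $K=[-1,1]$, gives no finite constant here, since $\int_0^1\lceil1/t-1\rceil\,dt$ diverges.

\end{document}
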